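# First Passages and Escape through Small Holes in Dispersing Billiards

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that finite time predictions of first passages can be made in Sinai billiards with finite horizon. To every boundary point $s$ we assign a number $G(s)$, an exponentially convergent sum over the trajectories that leave $s$ and come back to it. The escape rate through a hole of measure $h$ centered at $s$ is $h+(\frac12-G(s))h^2+o(h^2)$. We also obtain the corresponding formula in physical time, and the two-hole formula predicted by Bunimovich and Dettmann.

Suppose two small holes of equal size have different values of $G$. Then, after an initial time independent of $h$, their first hitting probability curves intersect exactly once, at the moment $1/h+O(1)$. Thus the three stages of transport found by Bolding and Bunimovich for fair dice are present in billiards, and the intermediate stage has bounded length. For a generic table $G$ has a jump in every arc of the boundary, so this conclusion holds for an open dense set of pairs of positions.

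## 1. Introduction

Make a hole $H$ in the phase space of a measure preserving map and discard every orbit that reaches it. The escape rate tells how fast the measure leaks out in the long run. The first hitting probabilities $P_H(n)$ tell how much leaks out at each moment $n$.

Bunimovich and Yurchenko [BY] showed that for the doubling map the escape depends on where the hole is placed. Bolding and Bunimovich [BB] considered fair-dice-like systems, which are modeled by uniform Bernoulli shifts. They proved that the curves $n\mapsto P_H(n)$ of two cylinders either coincide or intersect once. Time therefore splits into three stages. In a short times interval the holes are ordered, in an intermediate interval the curves intersect, and in a long times interval the order is reversed. Bunimovich and Kovalenko [BK] showed that the first stage is exponentially long in the length of the cylinders. These results rest on the combinatorics of words. For slowly mixing expanding maps the role of the position was studied by other methods in [BS2].

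The question itself came from billiards, through experiments with cold atoms [FKCD, MHCR]. Several stages of transport were seen numerically in a dispersing billiard [BV]. In [BB] the extension to systems with distortion and nonuniform hyperbolicity was left open, and more than one intersection was expected there.

For Sinai billiards with small holes, the escape rate and a limiting distribution exist [DWY, De]. Visits to a typical small hole obey a Poisson law [BS1], and the limiting distribution has a linear response at hole size zero [Ca]. None of these results compares two positions. A hole in the boundary is thin in position but contains all velocities. So, unlike in the examples of [BY, KL], even a periodic orbit through the hole does not change the escape rate to first order. Limit laws for hitting times, including local ones [AZ], are likewise too coarse to separate two holes of equal size.

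Bunimovich and Dettmann [BD] found the second order terms by a formal cumulant expansion. Making their expansion rigorous is Open Problem 8 in Dettmann's survey [Dt].

We prove the second order expansion for every Sinai billiard with finite horizon and every position of the hole. We then use it to extend the results of [BB] to these billiards. The expectation of extra intersections turns out to be correct. However, for holes with different second order coefficients, all extra intersections occur within a bounded initial time.

The main difficulty is that returns to a hole of measure $h$ have probability of order $h^2$. They must be computed with a small *relative* error, which the usual bounds on correlations give only after a time of order $|\log h|$. We show that the joint density of two collision points, $n$ collisions apart, converges to the product density uniformly and exponentially fast. Equivalently, the trajectories joining two points obey a sum rule, of the kind proposed by Sieber [Si] in semiclassical theory. The proof applies the growth lemma from both ends of a trajectory.

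Section 2 contains the definitions and the main results. Section 3 collects the facts about billiards that we use, and Section 4 proves the sum rule. Escape rates are treated in Section 5, first hitting curves in Section 6, and generic tables in Section 7. Section 8 contains concluding remarks. Two geometric lemmas are proved in the appendices.

## 2. Definitions and Main Results

Remove from $\mathbb R^2/\mathbb Z^2$ finitely many disjoint convex scatterers with $C^3$ boundaries of curvature $K>0$. We assume a *finite horizon*: every line in the plane meets the interior of a lift of some scatterer. Let $\Gamma$ be the boundary of the table, $L$ its length, $r$ the arc length, and $dm=dr/L$. The collision map $T$ acts on $M=\Gamma\times[-\frac\pi2,\frac\pi2]$ and preserves
$$d\mu=d\nu_r\,dm(r),$$
where $d\nu_r=\frac12\cos\varphi\,d\varphi$ is a measure on the vertical segment over $r$.

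We write $(r_j,\varphi_j)$ for the $j$th iterate of a point. The length of the flight between collisions $j-1$ and $j$ is $\ell_j$, and its mean is $\bar\ell$. The constants $C$ and $\theta\in(0,1)$, and those in $O(\cdot)$, depend only on the table. They may be increased from line to line.

**Definition 2.1.** A *hole* is a set $H=I\times[-\frac\pi2,\frac\pi2]$, where $I\subset\Gamma$ consists of one or two arcs. Its measure is $h=m(I)$. If $I$ is one arc centered at $s$, we write $H=H(s,h)$. Put
$$\tau=\min\{n\ge1:r_n\in I\},\qquad P_H(n)=\mu(\tau=n),\qquad S_H(n)=\mu(\tau>n).$$
The *escape rates* in collisions and in physical time are
$$\gamma(H)=\liminf_{n\to\infty}\frac{-\log S_H(n)}n,\qquad \hat\gamma(H)=\liminf_{t\to\infty}\frac{-\log\mu(\ell_1+\dots+\ell_\tau>t)}{t}.$$

For small holes the first lower limit is a limit [DWY, De]. We do not use this fact.

A trajectory may touch a scatterer tangentially and go on straight. We call this a *contact* and do not count it as a reflection.

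**Definition 2.2.** A *loop of length $n$ at $s$* is a trajectory $\lambda$ that leaves $s$ transversally and ends with its $n$th reflection at $s$. It is *regular* if it has no contacts and no intermediate reflection at $s$. Its *weight* is
$$w(\lambda)=\frac{L\cos\varphi_0\cos\varphi_n}{2b(\lambda)},\tag{2.1}$$
where $b(\lambda)$ is the upper right entry of $U_nV_{n-1}U_{n-1}\cdots V_1U_1$, with
$$U_j=\begin{pmatrix}1&\ell_j\\0&1\end{pmatrix},\qquad V_j=\begin{pmatrix}1&0\\2K(r_j)/\cos\varphi_j&1\end{pmatrix}.$$
We put
$$u_n(s)=\sum_\lambda\kappa(\lambda)w(\lambda),\qquad G(s)=\sum_{n\ge1}\big(u_n(s)-1\big).$$
The first sum runs over the loops of length $n$ at $s$. The factor $\kappa(\lambda)$ equals $1$ for regular loops. For the other loops it is an explicit area in $[0,1]$, defined in Appendix 1.

**Example 2.1.** Suppose a ray leaves $s$ at the angle $\varphi$, travels a distance $\ell$, and hits a scatterer perpendicularly at a point of curvature $K$. It gives a loop of length $2$ with weight $L\cos^2\varphi/(4\ell(1+K\ell))$.

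The first theorem shows that the series for $G$ converges uniformly.

**Theorem 2.1.**

(a) *For all Borel sets $I,I'\subset\Gamma$ and all $n\ge1$,*
$$|\mu(r_0\in I,\ r_n\in I')-m(I)m(I')|\le C\theta^n\,m(I)m(I').$$

(b) *For all $s\in\Gamma$ and $n\ge1$ we have $|u_n(s)-1|\le C\theta^n$, and*
$$\lim_{h\to0}h^{-2}\mu\big(H(s,h)\cap\{\tau=n\}\big)=u_n(s).$$

To treat physical time, put
$$D(s)=2\sum_{j\ge1}\Big(\int\ell_j\,d\nu_s-\bar\ell\Big),\qquad \sigma^2=\sum_{j\in\mathbb Z}\Big(\int\ell_0\ell_j\,d\mu-\bar\ell^{\,2}\Big),\qquad v_H=1_H-\frac{h\ell_0}{\bar\ell}.$$
Both series converge exponentially fast, and $D$ is continuous (Section 3).

**Theorem 2.2.**

(a) *For every $s\in\Gamma$, as $h\to0$, the hole $H=H(s,h)$ satisfies*
$$\gamma(H)=h+\Big(\frac12-G(s)\Big)h^2+o(h^2),$$
$$\bar\ell\,\hat\gamma(H)=h+\Big(\frac12-G(s)+\frac{D(s)}{\bar\ell}-\frac{\sigma^2}{2\bar\ell^{\,2}}\Big)h^2+o(h^2).$$

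(b) *Let $A$ and $B$ be disjoint one-arc holes of small total measure $h$. Suppose that no orbit visits $A\cup B$ three times within $k$ consecutive collisions. Then*
$$\hat\gamma(A\cup B)=\hat\gamma(A)+\hat\gamma(B)-\frac1{\bar\ell}\sum_{j\in\mathbb Z}\int v_A\cdot v_B\circ T^j\,d\mu+O(h^2\theta^k+h^3\log^2h).$$

Part (b) is the two-hole formula of [BD], with an error bound. The term $h^2\theta^k$ covers the short periodic orbits that were excluded there.

The next theorem compares first hitting probabilities. It is uniform in the sizes and positions of the holes.

**Theorem 2.3.** *There are constants $C_1$ and $h_0>0$ with the following properties. Let $H,H'$ be holes of measure less than $h_0$, with escape rates $\gamma,\gamma'$, and let $h=\mu(H)$.*

(a) *For all $n\ge1$,*
$$P_H(n)=\gamma e^{-\gamma(n-1/2)}\exp O\big(h\theta^n+h^2\log^2h+nh^5\big).$$

(b) *Suppose that $x=\log(\gamma/\gamma')\ge C_1h^2\log^2h$, and put $n_0=1+C_1\log^+(C_1h/x)$. Then there is $n_*>n_0$ such that*
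$$P_H(n)>P_{H'}(n)\ \text{ for } n_0\le n<n_*,\qquad P_H(n)<P_{H'}(n)\ \text{ for } n>n_*.$$
*Moreover,*
$$n_*=\frac{x}{\gamma-\gamma'}\Big(1+O\Big(h+\frac{h^2}x\Big)\Big).$$

If the measures of the holes differ by more than a large multiple of $h^2$, then $n_0=1$. In that case the curves intersect exactly once on the whole half-line, as in [BB]. For holes of equal size the function $G$ decides the order.

**Theorem 2.4.** *Let $G(s_1)<\dots<G(s_q)$ and $H_i=H(s_i,h)$. There is a number $n_1$, independent of $h$, such that the following holds for all small $h$.*

1. *$P_{H_1}(n)>\dots>P_{H_q}(n)$ for $n_1\le n\le1/h-n_1$.*
2. *Any two of the curves intersect exactly once after the moment $n_1$.*
3. *$P_{H_1}(n)<\dots<P_{H_q}(n)$ for $n\ge1/h+n_1$.*
4. *$S_{H_1}(n)<\dots<S_{H_q}(n)$ for all $n\ge n_1$.*

So orbits prefer to make their first visit where $G$ is smaller, from a bounded time until $1/h+O(1)$. After that the preference is reversed.

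**Example 2.2.** Additional early intersections do occur. Let $0<c<G(s')-G(s)$, and take $H=H(s,h)$ and $H'=H(s',h+ch^2)$. Then $P_H(1)<P_{H'}(1)$, while $\gamma-\gamma'\sim(G(s')-G(s)-c)h^2$ is positive. By Theorem 2.3 the curves intersect at least twice. All intersections but the last occur before a time independent of $h$.

The last theorem shows that $G$ does distinguish positions. Here we give the space of smooth tables with a fixed number of scatterers the $C^\infty$ topology.

**Theorem 2.5.** *For a residual set of smooth tables with finite horizon, $G$ has a jump discontinuity in every arc of $\Gamma$. For these tables $G(s)\ne G(s')$ on an open dense set of pairs $(s,s')$.*

Since $D$ is continuous, the second order coefficient of $\hat\gamma$ has jumps at the same points.

## 3. Some Results on Standard Families

We recall three facts from [CM, Chapters 4, 5 and Sections 7.4, 7.5].

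An *unstable curve* is a graph $\varphi(r)$ with $K(r)\le\varphi'(r)\le C$ and $|\varphi''|\le C$. It projects one-to-one onto an arc of $\Gamma$. The lines $|\varphi|=\frac\pi2-i^{-2}$, $i\ge i_0$, divide $M$ into homogeneity strips. Let $\Sigma_0$ be the union of these lines and $\partial M$. Let $\Sigma_+$ and $\Sigma_-$ be the sets where the next, respectively the previous, collision is tangential. The map $\iota(r,\varphi)=(r,-\varphi)$ preserves $\mu$ and every hole. It conjugates $T$ to $T^{-1}$ and exchanges $\Sigma_+$ and $\Sigma_-$.

**(F1) Hyperbolicity.** The set $\Sigma_+$ is a finite union of decreasing curves with slopes bounded away from $0$ and $-\infty$. The map $T$ cuts an unstable curve, or a vertical or horizontal segment, into at most $C$ pieces and maps each onto an unstable curve. If $W$ is a smooth piece of the $n$th image of an unstable curve, then $|T^{-n}W|\le C\theta^n|W|$.

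A *standard family* $\mathcal U$ is a collection of unstable curves $W_a$, indexed by a measure space, each lying in one strip. Each curve carries a density $f_a$ with respect to $m$ such that
$$|\log f_a(r)-\log f_a(r')|\le C|r-r'|^{1/3}.$$
We identify the family with the measure it defines. We write $|\mathcal U|$ for its mass and put $Z(\mathcal U)=\int\sup f_a\,da$. This is comparable to the $Z$-function of [CM] multiplied by the mass. Clearly,
$$\text{the projection of }\mathcal U\text{ to }\Gamma\text{ has density at most }Z(\mathcal U).\tag{3.1}$$
The family $T\mathcal U$ consists of the images of the curves, cut at the discontinuities and at $\Sigma_0$.

**(F2) Distortion and growth.** The families $T^n\mathcal U$ are standard, with constants bounded uniformly in $n$, and
$$Z(T^n\mathcal U)\le C\big(\theta^nZ(\mathcal U)+|\mathcal U|\big).$$

**(F3) Coupling.** Let $|\mathcal U|=1$ and $Z(\mathcal U)\le Z_0$. There are random points $x,y$ with laws $\mathcal U,\mu$ and a random time $\Upsilon$ such that $\mathrm{Prob}(\Upsilon>n)\le C\theta^n$, where $C$ also depends on $Z_0$. For $n\ge\Upsilon$ the points $T^nx$ and $T^ny$ lie on one stable manifold, at distance at most $C\theta^{n-\Upsilon}$.

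**Lemma 3.1.** *For all $s\in\Gamma$ and $n\ge1$, the measure $T^n\nu_s$ is a standard family $\mathcal U_n(s)$ with $Z\le C$.*

*Proof.* By (F2) it is enough to take $n=1$. Cut the vertical segment at the discontinuities, and wherever $\varphi_0$ or $\varphi_1$ crosses the boundary of a strip. The density on the image is $L\cos\varphi_0\cos\varphi_1/(2\ell_1)$.

Within a strip, $\log\cos\varphi$ is uniformly $\frac13$-Hölder, and $|d\varphi_0|\le C|dr_1|$. So the density is regular. On each of the boundedly many intervals of continuity, both $\varphi_0$ and $\varphi_1$ are monotone. Hence each pair of strips occurs a bounded number of times, and $Z\le C\sum_{i,j\ge1}i^{-2}j^{-2}$. ∎

Let $\mu_H=h^{-1}\mu|_H$. Averaging over $s$ shows that $\mu$ and $T^n\mu_H$, $n\ge1$, are standard families with $Z\le C$. Thus (3.1) gives
$$\mu(H\cap T^{-n}H')\le Chh'\qquad(n\ge1).\tag{3.2}$$
For a given hole we write $\chi_j=1_H\circ T^j$.

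**Lemma 3.2.** *Let $\Phi$ be a function of $(\chi_j,\ell_j)_{j\ge1}$ with $|\Phi|\le1$. Assume that, when the $\chi_j$ are fixed, $\Phi$ changes by at most $\sum_j|\Delta\ell_j|$. If $|\mathcal U|=1$ and $Z(\mathcal U)\le C$, then*
$$\Big|\int\Phi\circ T^n\,d\mathcal U-\int\Phi\,d\mu\Big|\le C\theta^n.$$

*Proof.* Use (F3) and discard the event $\Upsilon>n/2$. For $j>n$ the flights of $x$ and $y$ differ by at most $C\theta^{j-n/2}$. Also, $\chi_j(x)\ne\chi_j(y)$ forces $r_j(y)$ to be within $C\theta^{j-n/2}$ of $\partial I$. Since $y$ has law $\mu$, this has probability at most $C\theta^{j-n/2}$. Sum over $j>n$ and increase $\theta$. ∎

Apply the lemma to $\mathcal U_1(s)$ and to $\ell_0\mu/\bar\ell$. This gives the exponential convergence of the series for $D(s)$ and $\sigma^2$. Each term of $D$ is continuous, because $\ell_j$ is bounded and is continuous at $\nu_s$-almost every point, for every $s$. Hence $D$ is continuous. Since $\ell_j\circ\iota=\ell_{1-j}$, we have
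$$\sum_{j\in\mathbb Z}\Big(\int\chi_0\ell_j\,d\mu-h\bar\ell\Big)=hD(H),\tag{3.3}$$
where $D(H)$ is the average of $D$ over $I$. The $j$th term of this sum is $O(h\theta^{|j|})$.

Call a set $E$ *$(k,\eta)$-thin* if its intersection with every unstable curve is covered by at most $k$ subcurves of total length at most $\eta$.

**Lemma 3.3.** *If $E$ is $(k,\eta)$-thin and $1\le j\le n$, then*
$$\mu(H\cap T^{-j}E\cap T^{-n}H')\le Chh'(k\theta^{n-j}+\eta).$$
*The same holds for $j=0$ if the thinness condition also holds on vertical segments.*

*Proof.* Restrict $T^j\mu_H$ to the covering subcurves. The resulting family has $Z\le Ck$ and mass at most $C\eta$. Apply (F2) for $n-j$ steps, and then (3.1). For $j=0$, restrict the measures $\nu_s$ instead. The same two bounds then hold at time $1$. ∎

The lemma is useful when $j$ is far from $n$. When $j$ is far from $0$ we reverse time first:
$$\mu(H\cap T^{-j}E\cap T^{-n}H')=\mu(H'\cap T^{-(n-j)}\iota E\cap T^{-n}H).\tag{3.4}$$
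A hole is $(4,Ch)$-thin. Using the better of the two directions, we obtain
$$\mu(H\cap T^{-j}H\cap T^{-n}H)\le Ch^2(\theta^{n/2}+h)\qquad(0<j<n).\tag{3.5}$$

## 4. A Proof of Theorem 2.1

The idea is as follows. Coupling determines the mass that $T^n\mu_H$ puts over an arc of length $\theta^{n/2}$. The curves that pass completely over this arc spread their mass almost uniformly on it. It remains to see that the curves ending over the arc have small *density*. An endpoint created early is controlled by going forward in time. An endpoint created late is controlled by going backward from the target.

For part (a) we may assume that $I$ is an arc, since an inequality between measures on products of arcs extends to Borel sets. Let $H$ be the corresponding hole, and let $F$ be the density of the projection of $T^n\mu_H$ to $\Gamma$. We must show that $F=1+O(\theta^n)$ almost everywhere. Since $F\le C$, we may assume that $n$ is large.

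Put $\delta=\theta^{n/2}$ and fix an arc $J$ of length $\delta$. Call a curve of $\mathcal U_n(s)$ *good* if its projection contains $J$, and *bad* otherwise. This splits $F$ on $J$ as $F^g+F^b$. By the regularity of the densities, the oscillation of $F^g$ on $J$ is at most $C\delta^{1/3}$.

**Lemma 4.1.** *Almost everywhere on $J$ we have $F^b\le Cn(\delta^{-1/3}\theta^{n/2}+\delta^{2/3})$.*

*Proof.* Let $H'$ be the hole over any subarc of $J$. Suppose that $x\in H$ and that $T^nx\in H'$ lies on a bad curve. Then $T^nx$ is joined to an endpoint of this curve by a subcurve of length at most $C\delta$. By (F1), the preimages of this subcurve at the times $1,\dots,n$ also have length at most $C\delta$.

For $j\ge2$, an endpoint of a curve of $\mathcal U_j(s)$ either comes from an endpoint in $\mathcal U_{j-1}(s)$ or lies on $\Sigma_0\cup\Sigma_-$. Put $j_0=\lceil n/2\rceil$. Then one of the following holds.

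(i) The point $T^{j_0}x$ is within $C\delta$, along its curve in $\mathcal U_{j_0}(r_0)$, of an endpoint.

(ii) For some $j_0<j\le n$, the point $T^jx$ lies in the $C\delta$-neighborhood $E$ of $\Sigma_0\cup\Sigma_-$.

The points in (i) form a subfamily of $T^{j_0}\mu_H$ with $Z\le C$ and mass at most $C\delta$. By (F2) and (3.1), case (i) has $\mu$-measure at most $Chh'(\theta^{n/2}+\delta)$.

For (ii), note that $\iota E$ is the $C\delta$-neighborhood of $\Sigma_0\cup\Sigma_+$. The lines of $\Sigma_0$ with $i>\delta^{-1/3}$ lie within $\delta^{2/3}$ of $\partial M$. The other $O(\delta^{-1/3})$ lines, and the curves of $\Sigma_+$, are uniformly transversal to unstable curves and to vertical segments. Hence $\iota E$ is $(C\delta^{-1/3},C\delta^{2/3})$-thin, on vertical segments too. By (3.4) and Lemma 3.3,
$$\mu(H\cap T^{-j}E\cap T^{-n}H')\le Chh'(\delta^{-1/3}\theta^{j}+\delta^{2/3}).$$
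Sum over $j>j_0$ and divide by $hh'$. This bounds the average of $F^b$ over every subarc of $J$, and the lemma follows. ∎

By Lemma 3.2, applied to the hole over $J$, the average of $F$ over $J$ is $1+O(\theta^n/\delta)$. Therefore, almost everywhere on $J$,
$$|F-1|\le C\big(\theta^n/\delta+\delta^{1/3}+n\delta^{-1/3}\theta^{n/2}+n\delta^{2/3}\big)\le C\theta^{n/6}.$$
After increasing $\theta$, this proves (a).

For any hole put $u_n(H)=h^{-2}\mu(H\cap\{\tau=n\})$. A point of $H\cap T^{-n}H$ with $\tau\ne n$ visits $H$ at some time $0<j<n$. So (a) and (3.5) give
$$|u_n(H)-1|\le C(\theta^n+nh).\tag{4.1}$$
In Appendix 1 we show that $u_n(H(s,h))\to u_n(s)$ as $h\to0$. Together with (4.1) this proves (b). ∎

## 5. A Proof of Theorem 2.2

Fix a hole with $h$ small, and a parameter $0\le z\le2h/\bar\ell$. The parameter is needed only for physical time. Put
$$\omega_j=e^{z\ell_j}(1-\chi_j),\qquad\Omega_n=\omega_1\cdots\omega_n,\qquad S(n,z)=\int\Omega_n\,d\mu,$$
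so that $S(n,0)=S_H(n)$. Let $g$ be the least integer with $\theta^g\le h^5$, and put $N=61g$. Thus $N=O(|\log h|)$.

The first lemma is of a type familiar for open billiards; compare [DWY, De, Ca].

**Lemma 5.1.** *The measure $T^n(\Omega_n\mu)$ is a standard family $\mathcal W_n$ with $Z(\mathcal W_n)\le CS(n,z)$. Also, $S(n+1,z)=(1+O(h))S(n,z)$.*

*Proof.* Start with $\mathcal W_0=\mu$. Obtain $\mathcal W_{n+1}$ from $T\mathcal W_n$ by deleting the parts in $H$ and multiplying the densities by $e^{z\ell_0}$. By (F1), the total length of the last $n$ flights is a uniformly Lipschitz function on each curve of $\mathcal W_n$. So the families $\mathcal W_n$ are uniformly standard.

Write $Z_n=Z(\mathcal W_n)$ and $S_n=S(n,z)$. During $k$ steps, at most $4k$ subcurves are deleted from each curve of $T^k\mathcal W_n$. For fixed $k$ and small $h$, (F2) and (3.1) therefore give
$$Z_{n+k}\le C(4k+1)(\theta^kZ_n+S_n),\qquad|S_{n+k}-S_n|\le Ckh(Z_n+S_n).$$
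Choose $k$ with $C(4k+1)\theta^k\le\frac14$, and let $C_2=\max\{Z_0,4C(4k+1)\}$. If $Z_n\le C_2S_n$, then for small $h$ we get $Z_{n+k}\le\frac12C_2S_n\le C_2S_{n+k}$. This proves the first claim when $k$ divides $n$. The same two inequalities with fewer steps give it for all $n$. With one step they give the second claim. ∎

If a family has $Z\le Z'$, then its restriction to $H$ has $Z\le4Z'$ and mass at most $hZ'$. At least $g$ steps later this restriction has $Z\le ChZ'$. Hence, for $n<j_1<\dots<j_q$ with gaps at least $g$,
$$\int\Omega_n\chi_{j_1}\cdots\chi_{j_q}\,d\mu\le(Ch)^qS(n,z).\tag{5.1}$$

**Proposition 5.1.** *Define $p_z$ by $1-p_z=S(N+1,z)/S(N,z)$. Then*
$$\frac{S(n+1,z)}{S(n,z)}=1-p_z+O(h^5)\qquad\text{for all }n\ge N.$$

*Proof.* We omit $z$ from the notation. Let $n\ge11g$. The $i$th *block* consists of the times $n-ig<j\le n-(i-1)g$. Let $1-Y_i$ be the product of the $\omega_j$ over this block. Then $|Y_i|\le C$ and $|Y_i|\le C(gh+\sum\chi_j)$, where the sum is over the block. Using $\Omega_{n-(i-1)g}=\Omega_{n-ig}(1-Y_i)$ repeatedly, we get
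$$\Omega_n=\sum_{i=1}^{11}(-1)^{i-1}Y_1\cdots Y_{i-1}\,\Omega_{n-ig}-Y_1\cdots Y_{11}\,\Omega_{n-11g}.$$
Multiply by $\Phi=1$ or $\Phi=\omega_{n+1}$ and integrate.

In the $i$th term no factor depends on the $i$th block. So Lemma 3.2, applied to $\mathcal W_{n-ig}/S(n-ig)$, factorizes its integral up to an error $O(h^5)S(n-ig)$. In the last term keep only $Y_1,Y_3,\dots,Y_{11}$. By (5.1), its integral is $O((gh)^6)S(n-11g)$. By Lemma 5.1 all the numbers $S(n-ig)$ are comparable to $S(n)$. Thus
$$\int\Omega_n\Phi\,d\mu=\sum_{i=1}^{11}c_i(\Phi)S(n-ig)+O(h^5)S(n),\tag{5.2}$$
where $c_i(\Phi)=(-1)^{i-1}\int Y_1\cdots Y_{i-1}\Phi\,d\mu$. These coefficients are bounded and do not depend on $n$. Moreover, $c_1(1)=1$ and $c_i(1)=O(gh)$ for $i\ge2$.

Put $R(n)=S(n)/S(n-g)=1+O(gh)$. For $\Phi=1$, equation (5.2) reads
$$R(n)=1+\sum_{i=2}^{11}\frac{c_i(1)}{R(n-g)\cdots R(n-(i-1)g)}+O(h^5).$$
Let $o_j$ be the oscillation of $R$ on the set $n\ge(10j+1)g$. Then $o_0\le Cgh$ and $o_{j+1}\le Cgh\,o_j+Ch^5$. Hence $o_5=O(h^5)$.

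For $\Phi=\omega_{n+1}$, equation (5.2) gives
$$\frac{S(n+1)}{S(n)}=\sum_{i=1}^{11}\frac{c_i(\Phi)}{R(n)\cdots R(n-(i-1)g)}+O(h^5).$$
For $n\ge61g$ all arguments of $R$ are at least $51g$. So the right side oscillates by $O(h^5)$ on this range. ∎

It remains to compute $p_z$, which involves only $N+1$ collisions. Put
$$G_n(H)=\sum_{j=1}^n(u_j(H)-1),\qquad G(H)=G_N(H).$$
By (4.1),
$$G(H)-G_n(H)=O(\theta^n+hN^2)\qquad(0\le n\le N).\tag{5.3}$$
In particular $G(H)$ is bounded. By Theorem 2.1(b), $G(H(s,h))\to G(s)$ as $h\to0$. The invariance of $\mu$ gives $P_H(n+1)=\mu(H\cap\{\tau>n\})$, that is,
$$P_H(n+1)=h-h^2\big(n+G_n(H)\big).\tag{5.4}$$

**Lemma 5.2.**
$$\log(1-p_z)=z\bar\ell-h-\Big(\frac12-G(H)\Big)h^2+\frac{z^2\sigma^2}2-zhD(H)+O(h^3N^2).$$

*Proof.* By invariance,
$$S(N+1,z)-S(N,z)=\int(e^{z\ell_0}-1)\Omega_N\,d\mu-\int\chi_0e^{z\ell_0}\Omega_N\,d\mu.$$
By (3.2), the function $\Omega_N$ differs from $1+\sum_{j=1}^N(z\ell_j-\chi_j)$ by $O(h^2N^2)$ in $L^1$. So, up to $O(h^3N^2)$, the first integral equals
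$$z\bar\ell+\frac{z^2}2\int\ell_0^2\,d\mu+\sum_{j=1}^N\int z\ell_0(z\ell_j-\chi_j)\,d\mu.$$
Again by (3.2), and up to the same error, the second integral equals
$$P_H(N+1)+z\sum_{j=0}^N\int\chi_0\ell_j\,d\mu.$$
Put $y=z\bar\ell-h$. Substituting (5.4), (3.3) and the definition of $\sigma^2$, we find that $S(N+1,z)-S(N,z)$ equals
$$y+\Big(N+\frac12\Big)y^2-\Big(\frac12-G(H)\Big)h^2+\frac{z^2\sigma^2}2-zhD(H)+O(h^3N^2).$$
Dividing by $S(N,z)=1+Ny+O(h^2N^2)$ removes the term $Ny^2$. Adding $1$ and taking the logarithm removes the term $y^2/2$. ∎

Taking $z=0$ in Proposition 5.1 and Lemma 5.2, we obtain
$$\gamma(H)=-\log(1-p_0)+O(h^5)=h+\Big(\frac12-G(H)\Big)h^2+O(h^3\log^2h).\tag{5.5}$$

The rate $\hat\gamma(H)$ is the supremum of the $z$ for which $e^{z(\ell_1+\dots+\ell_\tau)}$ is integrable. The flights are bounded above and away from zero. So for $z>0$ this integrability is equivalent to $\sum_nS(n,z)<\infty$. By Proposition 5.1, the series converges if $\log(1-p_z)<-Ch^5$ and diverges if $\log(1-p_z)>Ch^5$. The polynomial in $z$ in Lemma 5.2 has derivative $\bar\ell+O(h)$ on our range. Solving for its zero gives
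$$\bar\ell\,\hat\gamma(H)=h+\Big(\frac12-G(H)+\frac{D(H)}{\bar\ell}-\frac{\sigma^2}{2\bar\ell^{\,2}}\Big)h^2+O(h^3\log^2h).\tag{5.6}$$
Formulas (5.5) and (5.6) prove part (a).

For part (b), suppose no orbit visits $H$ three times within $k$ collisions. By (3.5) and Theorem 2.1(a),
$$h^2G(H)=\sum_{n\ge1}\big(\mu(H\cap T^{-n}H)-h^2\big)+O(h^2\theta^k+h^3\log^2h).$$
Denote the last sum by $Q$. By (3.3),
$$\sum_{j\in\mathbb Z}\int v_H\cdot v_H\circ T^j\,d\mu=h-h^2+2Q-\frac{2h^2D(H)}{\bar\ell}+\frac{h^2\sigma^2}{\bar\ell^{\,2}}.$$
Hence (5.6) becomes
$$\bar\ell\,\hat\gamma(H)=\frac{3h}2-\frac12\sum_{j\in\mathbb Z}\int v_H\cdot v_H\circ T^j\,d\mu+O(h^2\theta^k+h^3\log^2h).$$
Apply this to $A$, $B$ and $A\cup B$, and use $v_{A\cup B}=v_A+v_B$. ∎

## 6. A Proof of Theorems 2.3 and 2.4

Define $e_H(n)$ by
$$\log P_H(n)=\log\gamma-\gamma\Big(n-\frac12\Big)+e_H(n).$$
Theorem 2.3(a) is contained in the following lemma.

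**Lemma 6.1.** *For $n\le N$ we have $e_H(n)=O(h\theta^n+h^2\log^2h)$. For $n>N$ we have*
$$e_H(n)=O(h^2+nh^5),\qquad e_H(n+1)-e_H(n)=O(h^4).$$

*Proof.* Put $p=p_0$. By (5.5),
$$p=h-h^2G(H)+O(h^3N^2),\qquad p(1-p)^{n-1}=\gamma e^{-\gamma(n-1/2)}\exp O(h^2+nh^5).$$
For $n\le N$, (5.4) gives
$$\frac{P_H(n)}{p(1-p)^{n-1}}=1+h\big(G(H)-G_{n-1}(H)\big)+O(h^2N^2).$$
The first claim now follows from (5.3). Summing over $n\le N$, we also get
$$S_H(N)=(1-p)^N+O(h^2+h^3N^3)=(1-p)^N(1+O(h^2)).$$
For $n\ge N$, Proposition 5.1 says that $P_H(n+1)/S_H(n)=p+O(h^5)=p(1+O(h^4))$. Hence, for $n>N$,
$$P_H(n)=p(1-p)^{n-1}\exp O(h^2+nh^5),\qquad\frac{P_H(n+1)}{P_H(n)}=(1-p)(1+O(h^4)).$$
These are the remaining claims. ∎

*Proof of Theorem 2.3(b).* Put $a=\gamma-\gamma'$, $t=x/a$, and
$$\Delta(n)=\log\frac{P_H(n)}{P_{H'}(n)}=x-a\Big(n-\frac12\Big)+e_H(n)-e_{H'}(n).$$
Since $a=\gamma(1-e^{-x})$, we have
$$\frac{1+x}{2\gamma}\le t\le\frac{1+x}\gamma,\qquad a\ge\frac{\gamma x}{1+x}\ge h^3.$$
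By (5.5), the measure $h'$ of $H'$ satisfies $h'\le2h$ and $|\log h'|\le C(x+|\log h|)$. So if $h_0$ is small, then $t/3$ exceeds $n_0$ and the values of $N$ for both holes.

Let $n_0\le n\le t/2$. By Lemma 6.1,
$$|e_H(n)|+|e_{H'}(n)|\le C\big(h\theta^{n_0}+h^2\log^2h+(1+x)h^4\big).$$
This is less than $x/2$ when $C_1$ is large and $h_0$ is small. Hence $\Delta(n)>0$ on this range.

For $n\ge t/3$, Lemma 6.1 gives
$$\Delta(n+1)-\Delta(n)=-a+O(h^4)\le-a/2.$$
Thus $\Delta$ changes sign exactly once after $n_0$, at a moment $n_*$.

Finally, $|\Delta(\lceil t\rceil)|\le C(a+h^2+th^5)$. Therefore
$$|n_*-t|\le C\Big(1+\frac{h^2+th^5}a\Big)\le Ct\Big(h+\frac{h^2}x\Big).\qquad∎$$

*Proof of Theorem 2.4.* It is enough to compare two holes $H=H(s,h)$ and $H'=H(s',h)$ with $d=G(s')-G(s)>0$. By Theorem 2.2, $x=(d+o(1))h$. So Theorem 2.3(b) applies, and $n_0$ stays bounded as $h\to0$. By the mean value theorem, $1/t$ lies between $\gamma'$ and $\gamma$. Hence $t=1/h+O(1)$ and $n_*=1/h+O(1+1/d)$. This proves the first three statements.

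For the last statement, write
$$S_{H'}(n)-S_H(n)=\sum_{j\le n}\big(P_H(j)-P_{H'}(j)\big)=\sum_{j>n}\big(P_{H'}(j)-P_H(j)\big).$$
The second sum is positive for $n\ge n_*$. The first sum increases on $n_0\le n<n_*$, so it is enough to show that it is positive at some fixed $n_1\ge n_0$. By (5.4), for fixed $j$,
$$\lim_{h\to0}h^{-2}\big(P_H(j)-P_{H'}(j)\big)=\sum_{i<j}\big(u_i(s')-u_i(s)\big).$$
These limits tend to $d>0$ as $j\to\infty$. So any sufficiently large $n_1$ works for all small $h$. ∎

## 7. A Proof of Theorem 2.5

As the base point moves, a loop may be cut off by a scatterer, and then its weight drops out of $G$. We show that this happens in every arc. The following lemma, proved in Appendix 2, prevents such jumps from canceling.

**Lemma 7.1.** *For a residual set of tables the following holds. If some loop at $s$ has a contact, then no loop at $s$ has an intermediate reflection at $s$, and all contacts of all loops at $s$ occur at a single point of $\Gamma$.*

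Fix such a table and an open arc $J$.

*Step 1: a loop with a contact.* By (F1), the image of a horizontal segment contains unstable curves. By (F3), its further images meet every open set. Apply this to $\{\varphi=\pi/2\}$. We find a point $x_0=(r,\pi/2)$ whose next $k$ collisions are transversal, with the $k$th one in $J$. The same is then true for all points in a closed neighborhood $U$ of $x_0$ in $M$. Choose a smaller neighborhood $U'$ such that an unstable curve followed upward from $U'$ cannot leave $U$.

Apply the same remark to $\{\varphi=0\}$. Some orbit without tangencies starts perpendicularly to $\Gamma$ and has its $n$th collision in $U'$. Slide its starting point along $\Gamma$, keeping the start perpendicular, in the direction that increases $\varphi_n$. As long as no tangency appears, the $n$th collision moves along an unstable curve and stays in $U$. This cannot continue once around the scatterer, because $\varphi_n$ is strictly increasing.

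So in the limit we obtain a trajectory that starts perpendicularly, has a contact, and later reflects at a point $s_0\in J$. Running it backward and then forward gives a loop $\lambda_0$ at $s_0$.

*Step 2: all other loops at $s_0$ are regular.* By Lemma 7.1, all contacts of loops at $s_0$ occur at one point $y_*$, and no such loop has an intermediate reflection at $s_0$. So a loop at $s_0$ is determined by the direction in which it touches $y_*$. Both directions occur in $\lambda_0$. Hence $\lambda_0$ is the only loop at $s_0$ that is not regular.

We also note that each half of $\lambda_0$ touches $y_*$ only once. Two contacts in the same direction would make the whole trajectory periodic. Two contacts in opposite directions would have a second perpendicular reflection between them, with the same consequence. Going twice around a periodic trajectory would give a loop with an intermediate reflection at $s_0$.

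*Step 3: the jump.* Consider the perpendicular rays that start near the middle point of $\lambda_0$ and follow its reflections, ignoring the scatterer at $y_*$. They form a divergent wave front. Hence both their arrival point $s$ and their signed distance from the scatterer at $y_*$ have nonzero derivative with respect to the starting point. So $\lambda_0$ continues to a regular loop for $s$ on one side of $s_0$, and is blocked on the other side.

Every other loop at $s_0$ continues to a regular loop on both sides, with continuous weight. Fix $n$ and $\eta>0$. By compactness, for $s$ near $s_0$, every loop of length $n$ at $s$ with all $\cos\varphi_j\ge\eta$ is one of these continuations. By (A.1), the remaining loops contribute at most $C^n\eta$ to $u_n(s)$.

Let $s\to s_0$ from either side, and then let $\eta\to0$. We see that $u_n$ has one-sided limits at $s_0$. They differ by $\pm w(\lambda_0)$ if $n$ is the length of $\lambda_0$, and they are equal otherwise. The series for $G$ converges uniformly, so $G$ has a jump of size $w(\lambda_0)>0$ at $s_0$.

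Finally, take two arcs, with jump points $s_0$ and $s_0'$ in them. At least one of the limits $G(s_0\pm)$ differs from $G(s_0'+)$. So the product of the two arcs contains an open set on which $G(s)\ne G(s')$. ∎

## 8. Concluding Remarks

The function $G$ plays the role for billiards that the autocorrelation of a word plays for fair dice. Both measure how readily orbits return to the hole, and both determine the hierarchy of first hitting probabilities. Since its series converges exponentially fast, $G$ can be approximated to any accuracy from finitely many loops. Also, $P_H(n)/h$ is the tail of the return time to $H$. So among the holes in Theorem 2.4, the one with the smallest $G$ is the best base for a tower in the sense of [BB].

Some questions remain open. Theorems 2.1–2.4 hold for every table with finite horizon, but we have shown that $G$ is nonconstant only for generic tables. Even for these we do not know whether $G(s)\ne G(s')$ for almost every pair. Some exceptions are unavoidable, since symmetric holes in a symmetric table have identical curves. We have not treated infinite horizon, or tables with corners such as the one simulated in [BD].

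## Appendix 1. The Limit of the Return Probabilities

**The factor $\kappa$.** Let $\lambda$ be a loop of length $n$ at $s$. Consider the nearby broken lines that reflect near the reflection points of $\lambda$ and ignore the scatterers that $\lambda$ only touches. The standard formula for the derivative of $T$ gives
$$|\partial r_n/\partial\varphi_0|=b/\cos\varphi_n\ne0.$$
So these lines are parametrized by their endpoints $(r_0,r_n)=(s+\xi,s+\xi')$. In these coordinates
$$d\mu=w\,dm(r_0)\,dm(r_n),$$
with $w$ given by (2.1).

For each contact of $\lambda$, let $d(\xi,\xi')$ be the signed distance from the corresponding link to the scatterer, positive when the link misses it. Its differential at the origin is nonzero, because rays from a point source never refocus. For each intermediate reflection of $\lambda$ at $s$, consider the function $r_j-s$.

We define $\kappa(\lambda)$ as the area of the subset of $[-\frac12,\frac12]^2$ on which two conditions hold:

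- the linear parts of all the functions $d$ are positive;
- the linear parts of all the functions $r_j-s$ exceed $\frac12$ in absolute value.

**Lemma A.1.** *As $h\to0$, $u_n(H(s,h))\to u_n(s)$. Moreover, for every $\eta>0$,*
$$0\le u_n(s)-\sum_{\lambda:\ \min_j\cos\varphi_j\ge\eta}\kappa(\lambda)w(\lambda)\le C^n\eta.\tag{A.1}$$

*Proof.* By (F1), at most $C^n$ orbit segments without tangencies join two given points in $n$ collisions. The matrices in Definition 2.2 have nonnegative entries. Hence $b\ge\ell_1$, and $b\ge2K(r_j)\ell_j\ell_{j+1}/\cos\varphi_j$ for $0<j<n$. It follows that $w\le C\cos\varphi_j$ for all $0\le j\le n$. So the orbits with some $\cos\varphi_j<\eta$ contribute at most $C^n\eta$ to $u_n(H)$, uniformly in $h$.

The loops of length $n$ at $s$ with all $\cos\varphi_j\ge\eta$ form a compact set. Each of them is isolated, so there are finitely many. By compactness, for small $h$ every orbit in $H\cap\{\tau=n\}$ with all $\cos\varphi_j\ge\eta$ is one of the broken lines near such a loop $\lambda$.

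Up to a null set, a broken line near $\lambda$ with both ends in $I$ is an orbit with $\tau=n$ exactly when all $d>0$ and no intermediate $r_j$ lies in $I$. Rescale $(\xi,\xi')$ by the length of $I$. By dominated convergence, the contribution of these orbits to $u_n(H)$ tends to $\kappa(\lambda)w(\lambda)$.

Thus the lower limit of $u_n(H)$ is at least the sum in (A.1), and the upper limit is at most this sum plus $C^n\eta$. Letting $\eta\to0$ proves both claims. ∎

## Appendix 2. A Proof of Lemma 7.1

We use multijet transversality, following the approach of Petkov and Stoyanov [PS] to generic billiards. The tables form an open subset of $C^\infty(\Gamma_0,\mathbb R^2)$, where $\Gamma_0$ is a finite union of circles.

The $q$-fold $1$-jet of a table at $q$ distinct parameters records the points $y_1,\dots,y_q\in\mathbb R^2$ and their tangent vectors $y_1',\dots,y_q'$. By [GG, Theorem II.4.13], the $q$-fold $1$-jets of a residual set of tables avoid any given submanifold of codimension greater than $q$.

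Suppose the conclusion of the lemma fails at $s$. Then there are two loops at $s$, possibly equal, such that one of the following holds.

(i) One has a contact, and the other has an intermediate reflection at $s$.

(ii) They have contacts at two different points of $\Gamma$.

Call the endpoints, reflections and contacts of these loops their *vertices*. Let $y_1,\dots,y_q$ represent the distinct points of $\Gamma$ among the vertices, with $y_1$ representing $s$. Lifted to the plane, each vertex has the form $y_i+v$ with $v\in\mathbb Z^2$. There are countably many ways to list the vertices of two loops in this form. So it is enough to find $q+1$ independent equations on the jet for each such list.

An intermediate vertex at $y_i$ prescribes the direction of $y_i'$ as a smooth function of the positions. At a reflection, $y_i'$ is orthogonal to the bisector of the two links. At a contact it is parallel to them. Choosing one such vertex for each $i$, we obtain $q$ equations in case (i) and at least $q-1$ equations in case (ii). Each involves a different vector $y_i'$ and has nonzero derivative in it.

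A contact $c$ with neighboring vertices $a$ and $b$ gives one more equation, which involves only positions: the points $a,c,b$ are collinear. These three points represent distinct points of $\Gamma$. Otherwise the integer translates of a free segment would cover a line, contradicting the finite horizon.

Write $c=\alpha a+(1-\alpha)b$ with $0<\alpha<1$, and let $e$ be the unit normal to the line. The differential of the collinearity equation is a nonzero multiple of
$$e\cdot\big(dc-\alpha\,da-(1-\alpha)\,db\big).$$
This gives the required extra equation in case (i).

In this differential the contact point has the largest coefficient. So the differentials belonging to two different contact points are not proportional. This gives the two extra equations in case (ii).

In both cases the jet lies in one of countably many submanifolds of codimension $q+1$. A residual set of tables avoids all of them. ∎
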